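# What Distant Matter Does to a Charged Particle: Exact Effective Mass in Cosmological Models with Negative Curvature

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the effective mass of a charged scalar particle in the plasma of an open Friedmann–Robertson–Walker universe. It has been proposed that the tails of the vector potentials radiated by distant matter generate a non-thermal mass that grows with time. We obtain two exact expressions that decide the question. The first is a gauge-invariant mass for a fast particle in an arbitrary classical field. Tails contribute nothing to it, and negative curvature bounds it by the field energy at all times. The second is the matter-dependent one-loop dispersion relation, for every momentum, curvature and isotropic spectrum. The thermal mass has exactly its flat-space form. The growing part of $\langle\mathbf A^2\rangle$ cancels from the real part and reappears as damping. One real curvature term survives, but it is negative, constant in conformal time, and at most a fraction $2/(\pi RT)$ of the squared thermal mass.

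## 1 INTRODUCTION

This paper concerns the mass that a charged scalar acquires from the surrounding plasma when space is negatively curved. In Minkowski space the leading electromagnetic contribution is $m^2=e^2T^2/4$ (Kraemmer, Rebhan & Schulz 1995).

Phillips (2007, 2009) argued that an open Friedmann–Robertson–Walker (FRW) universe adds a non-thermal term. The potential radiated by each plasma particle leaves a tail, and the tails add incoherently, so $\langle\mathbf A^2\rangle$ grows relative to $T^2$. He identified $e^2\langle\mathbf A^2\rangle$ with a squared mass, and estimated that the new term overtakes the thermal one after a conformal time of 11 or 480, depending on the model. It could then trigger a Coleman–Weinberg transition.

We find that the growth of $\langle\mathbf A^2\rangle$ is real but that the identification fails, and we derive the two formulae that replace it. Both are written in units of the curvature radius $R$.

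First, consider a fast particle following a light ray of length $\ell$ and direction $\mathbf n$ through any smooth classical field. Its effective mass is

$$
M^2=\frac{e^2}{\ell}\int_0^\ell\!\!\int_0^\ell \frac{\sinh\chi_<\,\sinh(\ell-\chi_>)}{\sinh\ell}\;\mathbf f(\chi_1)\cdot\mathbf f(\chi_2)\,d\chi_1d\chi_2 . \tag{1}
$$

Here $\mathbf f=(\mathbf E+\mathbf n\times\mathbf B)_\perp$, and $\chi_<,\chi_>$ are the smaller and larger of $\chi_1,\chi_2$. No expansion in the field is made.

Second, consider a neutral plasma with photon and scalar occupation numbers $n_\gamma,n_s$ and quartic coupling $\lambda$. The matter-dependent one-loop self-energy on the mass shell obeys

$$
\operatorname{Re}\Pi(k)=m_{\rm th}^2-\frac{e^2}{2\pi}\,k\,n_s(k), \tag{2}
$$

$$
m_{\rm th}^2=\frac{e^2}{\pi^2}\int_0^\infty\!\kappa\,n_\gamma\,d\kappa+\frac{e^2+4\lambda}{2\pi^2}\int_0^\infty\! p\,n_s\,dp . \tag{3}
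$$

No expansion in curvature, temperature or momentum is made.

The flat-space limit of (1) is the effective mass of Kibble (1965; see also Kibble, Salam & Strathdee 1975). Its thermal average is related to the light-ray condensate by which Caron-Huot (2009) expresses asymptotic masses. On hyperbolic spaces, earlier work has treated effective potentials (reviewed by Bytsenko et al. 1996) and the free electromagnetic spectrum (Adamek, de Rham & Durrer 2012). To our knowledge the curved-space results (1) and (2) are new.

## 2 NOTATION

We set $c=\hbar=1$ and use Heaviside–Lorentz units. The metric is

$$
ds^2=R^2(\eta)\,(-d\eta^2+d\chi^2+\sinh^2\!\chi\,d\Omega^2),
$$

and we abbreviate $s=\sinh\chi$ and $C=\coth\chi$. A prime means $d/d\chi$.

The scalar $\Phi$ is massless and conformally coupled, with potential $\lambda|\Phi|^4$, $\lambda\ge0$. In terms of $\phi=R\Phi$ the scale factor drops out, and we may work in the static metric with $R=1$:

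$$
(D_\eta^2-D_iD^i-1)\phi+2\lambda|\phi|^2\phi=0,\qquad D_\mu=\nabla_\mu-ieA_\mu . \tag{4}
$$

Frequencies and masses are then in units of $1/R$, and the temperature is $\Theta=RT$.

Free scalar modes have frequency $k>0$ and density $k^2/2\pi^2$ per unit volume. The spherical mode and the retarded Green function at frequency $\omega$ are

$$
Y_k=\frac{\sin k\chi}{ks},\qquad G_\omega=\frac{e^{i\omega\chi}}{4\pi s}.
$$

We also need the outgoing and regular dipole functions

$$
w_a=e^{ia\chi}(C-ia),\qquad u_a=\frac{w_a-w_{-a}}{2i}=C\sin a\chi-a\cos a\chi .
$$

Both satisfy $u''+(a^2-2/s^2)u=0$, and

$$
Y_k'=-\frac{u_k}{ks},\qquad G_\omega'=-\frac{w_\omega}{4\pi s}. \tag{5}
$$

For two points, $\chi$ denotes their distance and $t$ the difference of their conformal times.

## 3 DIPOLE POTENTIALS

We use Coulomb gauge unless stated otherwise. Transverse modes have frequency $\kappa>0$ and total density $(\kappa^2+1)/\pi^2$ (Camporesi & Higuchi 1994). Let $P_\kappa(x,y)$ be their spectral kernel.

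Applied to a unit vector along the polar axis at the origin, $P_\kappa$ gives the regular, divergence-free dipole wave. Its coordinate components are

$$
A_\chi=\frac{u_\kappa\cos\theta}{\pi^2\kappa s^2},\qquad A_\theta=-\frac{u_\kappa'\sin\theta}{2\pi^2\kappa}. \tag{6}
$$

The normalization follows from the mode density, since $u_\kappa\simeq\kappa(\kappa^2+1)\chi^2/3$ at small $\chi$.

In a gas of unpolarized photons, the matter-dependent part of the correlator is

$$
\langle A(x)A(y)\rangle=\int_0^\infty\frac{n_\gamma}{\kappa}\cos\kappa t\;P_\kappa(x,y)\,d\kappa . \tag{7}
$$

Its trace at coincident points gives

$$
e^2\langle\mathbf A^2\rangle=\frac{e^2}{\pi^2}\int_0^\infty\kappa\,n_\gamma\,d\kappa+X,\qquad X=\frac{e^2}{\pi^2}\int_0^\infty\frac{n_\gamma}{\kappa}\,d\kappa . \tag{8}
$$

The term $X$ has no flat-space counterpart. It diverges at small $\kappa$ for a Planck spectrum, so we impose a lower cutoff on $n_\gamma$. The cutoff can be removed from every mass we compute.

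## 4 PROPAGATION OF THE VECTOR POTENTIAL

At frequency $\nu$, with $\operatorname{Im}\nu>0$, the radial–radial component of the retarded transverse propagator is

$$
\mathcal D_\nu=\int_0^\infty\frac{u_\kappa\,d\kappa}{\pi^2\kappa s^2(\kappa^2-\nu^2)}=\frac{w_\nu-w_0}{2\pi\nu^2s^2}. \tag{9}
$$

To evaluate the integral, extend it to the whole axis, replace $u_\kappa$ by $w_\kappa/i$ under a principal value, and close the contour above. The pole at $\kappa=\nu$ gives $w_\nu$, and the half residue at zero gives $w_0$.

Since $w_\nu-w_0=i\nu(\chi C-1)+O(\nu^2)$, the propagator has a simple pole at $\nu=0$. Only this pole contributes for $t>\chi$. A current pulse that changes a dipole moment by $d$ therefore leaves behind $A_\chi=d\,(\chi C-1)\cos\theta/2\pi s^2$. Fixing $A_\theta$ by $\nabla\cdot\mathbf A=0$, we obtain

$$
\mathbf A=\nabla S,\qquad S=\frac{d}{4\pi}\Bigl(\coth\chi-\frac{\chi}{\sinh^2\chi}\Bigr)\cos\theta . \tag{10}
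$$

The tail is the gradient of a bounded harmonic function. The bracket is the exact form of the profile that Phillips fitted by $\tanh(0.735\chi)$.

His first calculation treats the steps of plasma particles as independent and neglects absorption. We can reproduce it by switching on, at $\eta=0$, a white-noise current of strength $\mathcal N$. Each mode is a driven oscillator, so

$$
\langle\mathbf A^2\rangle=\mathcal N\int_0^\infty\frac{\kappa^2+1}{\pi^2}\,\frac{1}{2\kappa^2}\Bigl(\eta-\frac{\sin2\kappa\eta}{2\kappa}\Bigr)d\kappa .
$$

The $\kappa^2$ in the mode density gives the flat-space result, which is cut off by the duration of a step. The 1 gives $\mathcal N\eta^2/4\pi$, the quadratic growth that his equation yields for fixed collision parameters. His non-thermal term is thus the curvature term $X$ in (8).

## 5 EFFECTIVE MASS: FIRST CALCULATION

### 5.1 A Gauge-invariant Definition

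Let $A_\mu$ be any smooth classical potential, and consider the linear part of (4). The static spacetime is geodesically convex. The retarded Green function is therefore a smooth multiple of a delta function on the light cone, plus a smooth function inside the cone (Friedlander 1975). With the source at the origin and $v=\eta-\chi$, we can write

$$
G=\frac{g}{4\pi s},\qquad g=g_0\,\delta(v)+g_1\,\theta(v)+\dots
$$

The omitted terms are continuous across the cone. The coefficients are functions on the cone, with $g_0\to1$ and $g_1\to0$ at the vertex.

A free particle of mass $m$ has $g_0=1$ and $g_1=-m^2\chi/2$. This is the position-space form of the phase lag $m^2\chi/2\omega$ at high frequency. We accordingly define

$$
M^2=-\frac2\ell\operatorname{Re}\frac{g_1}{g_0}\bigg|_{\chi=\ell}.
$$

A gauge transformation multiplies $g_0$ and $g_1$ by the same phase, so $M^2$ is gauge invariant.

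### 5.2 Evaluation

Put $D_\pm=D_\eta\pm D_\chi$, and let $\alpha$ be an index on the unit sphere. Away from the source, (4) becomes

$$
\bigl(D_-D_++ieF_{\eta\chi}-s^{-2}D_\alpha D^\alpha\bigr)g=0 .
$$

Choose the smooth gauge in which $A$ has no component along geodesics from the source. Then $A_\eta+A_\chi=0$ on the cone.

In coordinates $(v,\chi)$ we have $\partial_+=\partial_\chi$ and $\partial_-=2\partial_v-\partial_\chi$. The coefficient of $\delta'(v)$ gives $g_0'=0$, so $g_0=1$. The coefficient of $\delta(v)$ gives

$$
2g_1'=-e^2s^{-2}A_\alpha A^\alpha-ie\bigl(s^{-2}\nabla^\alpha A_\alpha+F_{\eta\chi}\bigr).
$$

The last term is imaginary and does not enter $M^2$.

On the cone $A_\alpha'=F_{\eta\alpha}+F_{\chi\alpha}=-sf_\alpha$, where $f_\alpha$ are the orthonormal components of $\mathbf f$. Also $A_\alpha=0$ at the vertex. Hence

$$
M^2=\frac{e^2}{\ell}\int_0^\ell\frac{d\chi}{\sinh^2\chi}\,\Bigl|\int_0^\chi\sinh\chi_1\,\mathbf f(\chi_1)\,d\chi_1\Bigr|^2 .
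$$

Doing the $\chi$ integral first gives a factor $\coth\chi_>-\coth\ell$, and (1) follows.

### 5.3 Consequences

Equation (1) contains only field strengths on the ray. Adding any number of tails (10) leaves $M^2$ unchanged in every configuration of the sources. The same is then true of the average over any density matrix of configurations. It does not matter that different configurations need different gauge functions, because averaging is linear.

The kernel in (1) is the Dirichlet Green function of $-d^2/d\chi^2+1$, the operator of geodesic deviation. Its lowest eigenvalue is $1+\pi^2/\ell^2$, so

$$
0\le M^2\le\frac{e^2}{1+\pi^2/\ell^2}\;\frac1\ell\int_0^\ell|\mathbf f|^2d\chi . \tag{11}
$$

Equality holds on the right for $\mathbf f\propto\sin(\pi\chi/\ell)$.

In a homogeneous, isotropic ensemble $\langle|\mathbf f|^2\rangle=\frac43R^4\rho_{\rm em}$, where $\rho_{\rm em}$ is the physical energy density of the field. Thus

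$$
\langle M^2\rangle\le\tfrac43e^2\sup R^4\rho_{\rm em}, \tag{12}
$$

with the supremum taken along the ray. Since $R^4\rho$ is constant for radiation, this bound holds uniformly in time. It assumes nothing about collisions or conductivity. In flat space the lowest eigenvalue is $\pi^2/\ell^2$, and there is no such bound.

Suppose also that the field strengths are statistically stationary, even though $\langle\mathbf A^2\rangle$ may grow. Then $\langle\mathbf f(\chi_1)\cdot\mathbf f(\chi_2)\rangle=\Gamma(|\chi_1-\chi_2|)$, and $\langle M^2\rangle$ does not depend on when the ray starts. The kernel is bounded by $\frac12e^{-|\chi_1-\chi_2|}$ and tends to this value far from the ends, so

$$
\lim_{\ell\to\infty}\langle M^2\rangle=e^2\int_0^\infty e^{-\chi}\,\Gamma(\chi)\,d\chi . \tag{13}
$$

Fields on the ray do contribute, including the delay caused by multiple scattering. For white noise, $\Gamma=\Gamma_0\delta(\chi)$, this contribution is $e^2\Gamma_0\ell/6$ in flat space. Here (1) gives $\frac12e^2\Gamma_0(\coth\ell-1/\ell)$, so negative curvature arrests its growth.

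### 5.4 The Photon Gas

Let $\mathbf e$ be a unit vector perpendicular to the ray, and use (6) at $\theta=\pi/2$. The wave has $A_{\mathbf e}=u_\kappa'/2\pi^2\kappa s$ and $F_{\chi\mathbf e}=-\kappa u_\kappa/2\pi^2s$. By (7),

$$
\bigl\langle F_{\eta\mathbf e}(0)\,(F_{\eta\mathbf e}+F_{\chi\mathbf e})(t,\chi)\bigr\rangle=\int_0^\infty\frac{n_\gamma}{2\pi^2s}\,\bigl(u_\kappa'\cos\kappa t-\kappa u_\kappa\sin\kappa t\bigr)\,d\kappa .
$$

The ensemble is invariant under $(\mathbf E,\mathbf B)\to(\mathbf B,-\mathbf E)$, so the magnetic term at the origin contributes equally. There are two choices of $\mathbf e$. Setting $t=\chi$, we find

$$
\Gamma(\chi)=\frac2{\pi^2s}\int_0^\infty n_\gamma\,(u_\kappa\cos\kappa\chi)'\,d\kappa .
$$

Insert this in (13), use $e^{-\chi}/s=C-1$, and integrate by parts. The remaining integral is elementary:

$$
\int_0^\infty\frac{u_\kappa\cos\kappa\chi}{s^2}\,d\chi=\Bigl[\frac{\kappa C}{2}-\frac{\sin2\kappa\chi}{4s^2}\Bigr]_0^\infty=\frac\kappa2 .
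$$

Therefore

$$
\lim_{\ell\to\infty}\langle M^2\rangle=\frac{e^2}{\pi^2}\int_0^\infty\kappa\,n_\gamma\,d\kappa=e^2\langle\mathbf A^2\rangle-X . \tag{14}
$$

The mass differs from $e^2\langle\mathbf A^2\rangle$ by precisely the non-thermal term.

## 6 EFFECTIVE MASS: SECOND CALCULATION

We now allow any momentum $k>0$ and include the response of the charged particles. Particles and antiparticles have the same occupation $n_s$. We assume that $pn_s(p)$ is Hölder continuous and that both spectra decrease rapidly.

At one loop the retarded self-energy is linear in the occupation numbers. Its matter-dependent part $\Pi$ is found by linearizing the field equations about a fluctuating background and averaging. It shifts the dispersion relation by $\delta(\omega^2)=\Pi(k)$. The vacuum part, which involves the renormalization of the mass and curvature coupling, does not depend on the matter and is not considered here.

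With $U=-A_\eta$, the terms of (4) needed at this order are

$$
(\partial_\eta^2-\nabla^2-1)\phi+\bigl[2ie\mathbf A\cdot\nabla+e^2\mathbf A^2+ie(2U\partial_\eta+\partial_\eta U)+2\lambda|\phi|^2\bigr]\phi=0 . \tag{15}
$$

By symmetry $\Pi$ depends only on $\omega$ and $k$. We may therefore use the probe $\psi=Y_ke^{-i\omega\eta}$, $\operatorname{Im}\omega>0$, and evaluate the response at its centre.

Both exchange terms reduce to one integral, which is calculated in Appendix A:

$$
J(a,b,c)\equiv\int_0^\infty\frac{u_au_bw_c}{s^2}\,d\chi=\frac{ab}{8}\bigl[2+a^2+b^2-c^2+2ic+\Lambda K\bigr], \tag{16}
$$

where

$$
\Lambda=(a+b+c)(-a+b+c)(a-b+c)(a+b-c),
$$

$$
K(a,b,c)=\frac1{ab}\int_0^\infty(C-1)\sin a\chi\,\sin b\chi\;e^{ic\chi}d\chi .
$$

### 6.1 Photons

The term $e^2\mathbf A^2$ contributes (8). In addition, the potential scatters the probe into the wave $-G(2ie\mathbf A\cdot\nabla\psi)$, on which $2ie\mathbf A\cdot\nabla$ acts again. This term, omitted by Phillips, is of the same order.

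Both gradients are radial, so only $A_\chi$ in (6) is needed. The factor $\cos\kappa t$ in (7) shifts the frequency of $G$ to $\omega\pm\kappa$. The contribution is

$$
-2e^2\int_0^\infty d\kappa\,\frac{n_\gamma}{\kappa}\sum_\pm\int_0^\infty4\pi s^2\,\frac{u_\kappa}{\pi^2\kappa s^2}\,G_{\omega\pm\kappa}'Y_k'\,d\chi .
$$

Using (5) and adding (8) gives

$$
\Pi_\gamma=\frac{e^2}{\pi^2}\int_0^\infty\frac{n_\gamma}{\kappa}\Bigl[\kappa^2+1-\frac2{k\kappa}\sum_\pm J(\kappa,k,\omega\pm\kappa)\Bigr]d\kappa .
$$

At $\omega=k$, $\Lambda$ vanishes for both signs, and (16) gives $\sum_\pm J=\frac12k\kappa(1+ik)$. Hence

$$
\Pi_\gamma(k)=\frac{e^2}{\pi^2}\int_0^\infty\kappa\,n_\gamma\,d\kappa-ikX . \tag{17}
$$

The real part agrees with (14), which was derived independently and without reference to a gauge. We now see that it holds at every momentum.

### 6.2 Charged Particles

Write $\phi=\xi+\psi$, where the plasma field $\xi$ has

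$$
\langle\xi(x)\xi^*(y)\rangle=\int_{-\infty}^\infty W(p)\,Y_p\,e^{-ipt}dp,\qquad W=\frac{|p|\,n_s(|p|)}{4\pi^2}.
$$

Negative $p$ describes antiparticles. Set $\nu=\omega-p$ and $K_\nu=K(p,k,\nu)$.

The interference of $\xi$ and $\psi$ produces the current $-ie(\xi^*\nabla\psi-\psi\nabla\xi^*)$, whose transverse part is that of $-2ie\xi^*\nabla\psi$. The resulting potential acts on $\xi$ through $2ie\mathbf A\cdot\nabla$. By (5) and (9), this contributes

$$
\begin{aligned}
\Pi_T&=-4e^2\int dp\,W\int_0^\infty4\pi s^2\,\mathcal D_\nu Y_p'Y_k'\,d\chi\\
&=-e^2\int dp\,W\,\frac{8\,[J(p,k,\nu)-J(p,k,0)]}{pk\nu^2}.
\end{aligned}
$$

The interference also produces the charge density $e(\omega+p)\xi^*\psi$. The Coulomb kernel is $(C-1)/4\pi$, and the $U$ terms of (15) equal $e(\omega+p)U\xi$. They contribute

$$
\Pi_C=e^2\int dp\,W\,(\omega+p)^2K_0 .
$$

Finally, the quartic term gives $4\lambda\int W\,dp$. The mean charge and current vanish.

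Let $B=k^2-(\omega-2p)^2$. Direct expansion shows that

$$
\Lambda(p,k,\nu)=(\omega^2-k^2)B,\qquad\Lambda(p,k,0)=-(k^2-p^2)^2,
$$

$$
(\omega+p)^2\nu^2-(k^2-p^2)^2=(\omega^2-k^2)(B+2\nu^2).
$$

With (16), the three contributions sum to

$$
\Pi_s=\int dp\,W\Bigl\{4\lambda+e^2\Bigl[1-\frac{2i}{\nu}+(\omega^2-k^2)\Bigl(2K_0-B\,\frac{K_\nu-K_0}{\nu^2}\Bigr)\Bigr]\Bigr\}. \tag{18}
$$

The coefficient of $\omega^2-k^2$ has at most a simple pole at $\nu=0$. Its integral stays finite as $\omega\to k+i0$, so this term vanishes on the mass shell. In the same limit,

$$
-\frac{2i}{\nu}\;\to\;-2i\,\mathrm P\frac1{k-p}-2\pi\delta(k-p).
$$

### 6.3 The Dispersion Relation

Adding (17) and (18) gives the complete matter-dependent self-energy:

$$
\boxed{\;\Pi(k)=m_{\rm th}^2-\frac{e^2}{2\pi}k\,n_s(k)-ik\Bigl[X+\frac{e^2}{\pi^2}\,\mathrm P\!\!\int_0^\infty\frac{p\,n_s(p)\,dp}{k^2-p^2}\Bigr]\;} \tag{19}
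$$

Here $m_{\rm th}^2$ is given by (3). Appendix B shows that the result is the same in the gauge used by Phillips.

The real part is independent of $X$, so the infrared cutoff can be removed from it. For Planck spectra,

$$
m_{\rm th}^2=\Bigl(\frac{e^2}4+\frac\lambda3\Bigr)\Theta^2 . \tag{20}
$$

This is the flat-space value, and it holds even when the thermal wavelength exceeds the radius of curvature.

## 7 THE ROLE OF THE TAIL

The tail leaves two traces in (19). The first is the damping term $-ikX$, which for pure tails can be summed to all orders.

Let $\mathbf A=\nabla S$ be static and Gaussian, with $S$ harmonic. Assume homogeneous, isotropic statistics with $e^2\langle\mathbf A^2\rangle=X$. The function $h(\chi)=\langle[S(x)-S(y)]^2\rangle$ then obeys $\nabla^2h=2X/e^2$. Its regular solution with $h(0)=0$ is $h=X(\chi C-1)/e^2$.

In each configuration the Green function is $e^{ieS(x)}G_\omega e^{-ieS(y)}$, so its average is

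$$
\langle G\rangle=G_\omega\exp\bigl[-\tfrac12X(\chi\coth\chi-1)\bigr]. \tag{21}
$$

The factor is real and independent of frequency. It gives the damping rate $X/2$ predicted by (17), with no phase lag at any order. It comes from averaging a random gauge phase, and cancels in $\langle|G|^2\rangle$. A similar gauge dependence of averaged Green functions is familiar for random magnetic fields (Altshuler & Ioffe 1992).

The second trace is the term $-e^2kn_s(k)/2\pi$, which comes from the pole of (9). It is a charging energy. Replacing $C-1$ by $C$ in the Coulomb kernel would add $\pi\delta(p-k)/2k^2$ to $K_0$ for $p>0$, and cancel this term exactly. That replacement adds $Q^2/8\pi$ to the Hamiltonian, where $Q$ is the total charge, which commutes with all local neutral operators.

## 8 APPLICATION TO THE MANNHEIM MODEL

Conformal cosmology (Mannheim 2006) has negative curvature and no intrinsic mass scale. Phillips proposed that a transition of the kind studied by Coleman & Weinberg (1973) occurs in this model when the non-thermal squared mass becomes comparable to the thermal one.

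For a Planck spectrum $0<kn_s(k)<\Theta$. Equations (19) and (20) therefore give

$$
-\frac{2}{\pi RT}\le\frac{\operatorname{Re}\Pi(k)-m_{\rm th}^2}{m_{\rm th}^2}<0 .
$$

At one loop the ratio has the wrong sign for the proposed mechanism. It is also constant during adiabatic expansion.

Tails cannot supply the missing effect at higher order. In a region where $A=\nabla S$, the substitution $\phi\to e^{ieS}\phi$ removes them from the action. The apparent energy cost $e^2\mathbf A^2|\phi|^2$ of a condensate arises only if its phase is artificially held constant. This argument does not exclude a transition driven by running couplings or by other violations of conformal invariance.

## 9 CONCLUSION

We have obtained the effective mass of a charged scalar in an open FRW universe in two ways, which agree where they overlap. Equation (1) is exact in a prescribed field, for fast particles. Equation (19) is exact in momentum and curvature, at first order in $e^2$ and $\lambda$. The part of $\langle\mathbf A^2\rangle$ that accumulates from distant matter produces damping of the averaged field, but no mass.

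Three questions remain outside this calculation:

1. When $eRT\gtrsim1$, soft modes are screened and must be resummed, as in flat space. Equation (19) remains the coefficient at order $e^2$, but its curvature terms need not dominate the higher orders. Equations (1) and (11)–(13) have no such restriction. How does screening modify (19)?
2. What is the vacuum part of the self-energy, for a specified renormalization of the curvature coupling?
3. Do fermions and gauge bosons also retain their flat-space thermal masses exactly?

## APPENDIX A: THE OVERLAP INTEGRAL

Let $a,b$ be real and $\operatorname{Im}c\ge0$. Define $\sigma=a+b+c$, $\Sigma=a^2+b^2+c^2$, and

$$
q(C)=\frac{C^2}4-\frac{i\sigma C}4+\frac{1+\Sigma}4-\frac{\sigma^2}8,\qquad r=-\frac i8\bigl(\sigma^3-2\sigma\Sigma-8abc\bigr).
$$

Comparing powers of $C$ shows that

$$
(C-ia)(C-ib)(C-ic)=(C^2-1)\frac{dq}{dC}+(2C-i\sigma)q+r .
$$

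We also have $i\sigma r=\Lambda/8$ and $C'=1-C^2=-1/s^2$. It follows that

$$
\frac{w_aw_bw_c}{s^2}=-\frac{d}{d\chi}\Bigl\{e^{i\sigma\chi}\Bigl[\frac{q}{s^2}+r(C-1)\Bigr]\Bigr\}+\frac\Lambda8(C-1)e^{i\sigma\chi}. \tag{A1}
$$

Now use

$$
u_au_b=-\tfrac14\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,w_{\epsilon a}w_{\epsilon'b}.
$$

Both $\Lambda$ and $\Sigma$ are even in $a$ and $b$. After the sum over signs, the last term of (A1) integrates to $ab\Lambda K/8$.

The braces vanish at infinity. Their poles at $\chi=0$ cancel in the sum, because the other two terms of the summed identity are integrable. Only the constant term of their Laurent series is needed. The expansions

$$
\frac{C^2}{s^2}=\frac1{\chi^4}+\frac1{3\chi^2}-\frac4{45}+\dots,\qquad\frac C{s^2}=\frac1{\chi^3}+O(\chi),
$$

$$
\frac1{s^2}=\frac1{\chi^2}-\frac13+\dots,\qquad C-1=\frac1\chi-1+\dots
$$

give this constant as

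$$
\frac{\sigma^4}{32}-\frac{(1+\Sigma)\sigma^2}{8}-r,
$$

up to terms independent of the signs, which cancel. With $(a,b)$ replaced by $(\epsilon a,\epsilon'b)$ in each summand,

$$
\sum\epsilon\epsilon'\sigma^2=8ab,\qquad\sum\epsilon\epsilon'\sigma^4=16ab\,(a^2+b^2+3c^2),\qquad\sum\epsilon\epsilon'r=iabc .
$$

The boundary term is therefore $\frac18ab\,(2+a^2+b^2-c^2+2ic)$, which proves (16).

## APPENDIX B: THE MODIFIED LORENZ GAUGE

The gauge condition of Phillips (2009) is $\nabla^\mu A_\mu=0$ in the static metric. Free transverse photons satisfy both this and the Coulomb condition, so $\Pi_\gamma$ is unchanged.

On the mass shell, the current formed from $\xi$ and $\psi$ is conserved. Its potentials in the two gauges differ by $\nabla_\mu\zeta$, where $\Box\zeta=-\partial_\eta U$ and $\Box=-\partial_\eta^2+\nabla^2$. At frequency $\nu$, the function $\zeta$ is obtained from the charge density with the kernel

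$$
-\frac{i}{4\pi\nu s}\Bigl(e^{-\chi\sqrt{1-\nu^2}}-e^{-\chi}\Bigr),
$$

where the retarded branch of the root is taken. This kernel is regular at $\nu=0$, so no additional pole arises as $\omega\to k$. It is also $O(1/s)$ at large distance, so the integral defining $\langle\zeta\xi\rangle$ converges absolutely. By homogeneity and isotropy, $\langle\zeta\xi\rangle$ is a constant multiple of $\psi$.

Since $(\Box+1)\xi=0$, the averaged field equation changes by

$$
ie\bigl\langle2\nabla^\mu\zeta\,\nabla_\mu\xi+\xi\,\Box\zeta\bigr\rangle=ie(\Box+1)\langle\zeta\xi\rangle .
$$

This vanishes because $(\Box+1)\psi=0$. Equation (19) therefore holds in both gauges.
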